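\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathsf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Radiation Reaction and Center Manifolds:\\ a Short Proof and the Initial Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kunze and Spohn compared the motion of a particle, coupled to a scalar wave
field and driven by a slowly varying potential, with the motion on the center
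manifold of an equation of Lorentz--Dirac type. We give a short proof of their
comparison theorem. It rests on an exact formula for the self-force and never
differentiates the acceleration of the particle. The theorem needs a
correction: because of an initial layer, its acceleration estimate and its
energy estimate are false for general data. We prove each of its estimates for
exactly those data for which it is true, and all of them for all data once the
matching time is increased by a factor $\log_2(1/\eps)$. With this matching
time the trajectories agree to order $\eps^2$ rather than $\eps$.
\end{abstract}

\section{Introduction}

An accelerated charge radiates, and since Abraham and Lorentz the recoil has
been computed by expanding the self-force in the size of the charge. The
outcome is an equation of third order, most of whose solutions run away. For a
charge coupled to a scalar wave field, Kunze and Spohn \cite{KS} identified the
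relevant solutions: the true motion follows a repulsive center manifold of the
third order equation. Our subject is their main result, \cite[Thm.~2.2]{KS}.
All references to \cite{KS} are to the arXiv version of January 1999.

We describe the model directly on the macroscopic scale. Fix $R>0$. The charge
distribution $\rho\in C_0^\infty(\R^3)$ is real and radial, vanishes for
$|x|\ge R$, and has total charge $\e=\int d^3x\,\rho(x)\ne0$. For $0<\eps\le1$
let $\rho_\eps(x)=\eps^{-3}\rho(x/\eps)$. The field $\phi$, the position $q$,
and the velocity $v=\dot q$ obey
\begin{equation}\label{system}
\begin{gathered}
 \ddot\phi=\Delta\phi-\sqrt\eps\,\rho_\eps(x-q(t)),\qquad
 m_0(v)\dot v=-\nabla V(q)+F,\\
 F(t)=\sqrt\eps\int d^3x\,\phi(x,t)\nabla\rho_\eps(x-q(t)),
\end{gathered}
\end{equation}
where $m_0(v)=\gamma+\gamma^3v\otimes v$ and $\gamma=(1-v^2)^{-1/2}$. The
dependence of the solution on $\eps$ is not displayed. The potential
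$V\in C^3(\R^3)$ satisfies one of the conditions
\begin{itemize}
\item[$(U)$] $V$ and its derivatives up to third order are bounded;
\item[$(U')$] $V(q)\to\infty$ as $|q|\to\infty$.
\end{itemize}
The system starts from a soliton: $q(0)=q^0$, $v(0)=v^0$ with $|v^0|<1$, and
\begin{equation}\label{data}
 \hat\phi(k,0)=-\frac{\sqrt\eps\,\hat\rho(\eps k)\,e^{-ik\cdot q^0}}
 {k^2-(v^0\cdot k)^2},\qquad
 \dot\phi(x,0)=-v^0\cdot\nabla\phi(x,0),
\end{equation}
with the unitary Fourier transform. This problem has a unique global solution
of finite energy, and
\begin{equation}\label{energy}
 \gamma(v)+V(q)+\frac12\int d^3x\,\bigl(\dot\phi^2+|\nabla\phi|^2\bigr)
 +\sqrt\eps\int d^3x\,\phi(x)\rho_\eps(x-q)
\end{equation}
is conserved; see \cite[Lemma~2.2]{KKS}. We quote nothing else about
\eqref{system}. Set
\[
 m_e=\frac13\int d^3k\,\frac{|\hat\rho(k)|^2}{k^2},\qquad
 \Lambda(v)=\frac1{2|v|}\log\frac{1+|v|}{1-|v|},
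\]
and define the effective energy by
\begin{equation}\label{H}
 H(q,v)=\cE_s(v)+V(q),\qquad
 \cE_s(v)=\gamma-1+\tfrac32m_e(\gamma^2-2\Lambda+1).
\end{equation}
For the data \eqref{data} the energy \eqref{energy} equals
$H(q^0,v^0)+1-\frac32m_e$. Completing the square shows that the two field terms
in \eqref{energy} always add up to at least $-\frac32m_e$. Hence
\begin{equation}\label{vbar}
 \gamma(v(t))-1+V(q(t))\le H(q^0,v^0),\qquad\text{and so}\qquad
 |v(t)|\le\bar v<1,
\end{equation}
uniformly in $t$ and $\eps$. We put $t_1=2R/(1-\bar v)$.

The comparison dynamics of \cite{KS} is
\begin{equation}\label{LD}
 \dot r=u,\qquad
 m(u)\dot u=-\nabla V(r)+\eps a(u)\ddot u+\eps b(u,\dot u).
\end{equation}
Here $m=m_0+m_f$ and, with $\nabla_v^2$ the Hessian,
\begin{equation}\label{coeff}
 m_f(v)=\tfrac32m_e\nabla_v^2\Lambda,\quad
 a(v)=\frac{\e^2}{24\pi}\nabla_v^2\gamma^2,\quad
 b(v,y)=\frac{\e^2}{32\pi}(y\cdot\nabla_v)^2\nabla_v\gamma^2 .
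\end{equation}
Let $(r,u)$ be the solution on the center manifold of \eqref{LD} which agrees
with $(q,v)$ at a matching time $t_0$. Theorem~2.2 of \cite{KS} asserts that,
for small $|\rho|_{L^2}$ and $\eps$, for $t_0=\eps t_1$, and for
$t_0\le t\le t_0+\tau$,
\begin{align}
 |q-r|+|v-u|&\le c(\tau)\,\eps,\label{KS1}\\
 |\dot v-\dot u|&\le c(\tau)\,\eps,\label{KS2}\\
 |H(q,v)-H(r,u)|&\le c(\tau)\,\eps^2.\label{KS3}
\end{align}

In \cite{KS} the self-force is Taylor expanded along the true trajectory, which
calls for uniform bounds on $\dot v$, $\ddot v$, and $\dddot v$. The first two
bounds are imported from \cite{KKS}. The third takes an appendix of iterated
Duhamel formulas and decay estimates for the field. The treatment of the Maxwell
field in \cite{KS2,book} follows the same plan. We proceed differently. The
self-force is exactly a weighted average of the accelerations over the last
$\eps t_1$ units of time, with a small weight. Into this formula we insert the
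explicit Landau--Lifshitz acceleration $g(q,v)$, whose smoothness is evident.
A single inequality for $\dot v-g(q,v)$ then takes the place of all three
derivative bounds. A second inequality controls $\dot u-g(r,u)$, and Gronwall's
lemma finishes the proof.

The argument also shows that \eqref{KS2} and \eqref{KS3}, with $t_0=\eps t_1$,
are false for general data. A soliton exerts no force on itself, so
$\dot v(0)=-m_0(v^0)^{-1}\nabla V(q^0)$. On the center manifold the
acceleration is $-m(v^0)^{-1}\nabla V(q^0)+\cO(\eps)$. The discrepancy decays
exponentially in $t/\eps$, but it has not disappeared at any fixed value of
$t/\eps$. It is lost in \cite[Sec.~8]{KS}, where the terms involving the data
are dropped because the deviation $Z$ from the soliton vanishes at $t=0$. Those
terms also contain $\dot Z(0)$, which is nonzero when $\dot v(0)\ne0$. We keep
the initial layer in our estimates and determine exactly when each of
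\eqref{KS1}--\eqref{KS3} holds.

Several ingredients come from earlier work. Memory equations for a rigid charge
go back to Sommerfeld; see \cite[Ch.~7]{book}, where the mismatch at $t=0$ is
also discussed for the Maxwell field. Decomposition into plane waves is
classical \cite{John}. Komech, Spohn, and Kunze \cite{KSK} used the variable
$t-\omega\cdot q(t)$ to write the far field as a convolution, and we apply
their substitution to the self-force. The reduction of order is due to Landau
and Lifshitz \cite[\S76]{LL}. Its relation to center manifolds is explained in
\cite{KS,crit}, and its relation to equations with small delay in
\cite{CKMR,Chi}. The Lyapunov function in Section~\ref{center} is that of
\cite[Lemma~4.2]{KS}. Closest to our result is Spohn's study \cite{case} of the
linear Sommerfeld--Page equation. By spectral analysis he finds an initial slip
and, after a logarithmic waiting time, an error of second order. He also notes
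that such a pointwise comparison is missing for the full Abraham model.

\section{Main results}\label{main}

Our smallness assumption on the charge is
\begin{equation}\label{small}
 \theta:=\frac{2R^2|\rho|_{L^2}^2}{(1-\bar v)^3}\le\frac18 .
\end{equation}
By \eqref{moments} below, $3m_e\le2R^2|\rho|_{L^2}^2$. Thus one $\bar v$ in
\eqref{vbar} serves for all $\rho$ with $|\rho|_{L^2}\le1$, and \eqref{small}
holds whenever $|\rho|_{L^2}$ is small enough. This is the hypothesis of
\cite{KS}.

The Landau--Lifshitz acceleration is the function $g=g_0+\eps g_1$ of $(q,v)$
given by
\begin{equation}\label{g}
 m(v)g_0=-\nabla V(q),\qquad m(v)g_1=a(v)Dg_0+b(v,g_0),
\end{equation}
where $D=v\cdot\nabla_q+g_0\cdot\nabla_v$ is the derivative along the
Hamiltonian flow. To describe the initial layer we write
\[
 E(t)=2^{-t/(\eps t_1)},\qquad \alpha=|\nabla V(q^0)|,\qquad
 \beta=|v^0\cdot\nabla V(q^0)|.
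\]
The basic estimate for the true motion is the following.

\begin{lemma}\label{key}
Assume $(U)$ or $(U')$, and \eqref{small}. For small $\eps$ and all $t\ge0$,
the defect $\zeta=\dot v-g(q,v)$ satisfies
\begin{align}
 |\zeta(t)|&\le C\bigl[\eps^2+(\eps+\alpha)E(t)\bigr],\label{key1}\\
 |v(t)\cdot\zeta(t)|&\le C\bigl[\eps^2+(\eps+\beta)E(t)\bigr].\label{key2}
\end{align}
\end{lemma}

We turn to the center manifolds. By \eqref{vbar} there is $c_0$ with
$H(q(t),v(t))\le c_0$ for all $t\ge0$ and all $\eps$. Let
$\cK=\{H\le c_0+1\}$. The center manifolds are graphs
$\mathcal I_\eps=\{\dot u=h_\eps(r,u)\}$ of $C^1$ functions defined near $\cK$,
for $\eps\le\eps_0$, with the property
\begin{itemize}
\item[$(I)$] $h_\eps$ is bounded on $\cK$ uniformly in $\eps$, and solutions of
$\dot r=u$, $\dot u=h_\eps(r,u)$ solve \eqref{LD} as long as they remain in
$\cK$.
\end{itemize}
They are part of the statement to be proved, and are obtained in
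\cite[Sec.~2]{KS} from the following general fact \cite[Thm.~2.1]{saka}. Let
$f,G,h$ be bounded in $C^2$, let $G(Y,h(Y),0)=0$, and let the real parts of the
eigenvalues of $\partial_yG(Y,h(Y),0)$ have a positive lower bound. Then for
small $\eps$ the system $\dot Y=f(Y,y)$, $\eps\dot y=G(Y,y,\eps)$ has an
invariant $C^1$ graph $y=h_\eps(Y)$, uniformly close to $h$. For \eqref{LD} one
has $Y=(r,u)$, $y=\dot u$, $h=g_0$, and $\partial_yG=a^{-1}m$ at $\eps=0$, and
the equation is cut off away from the graph of $g_0$ over $\cK$. Our proof uses
only $(I)$, so the choice of cutoff is irrelevant.

\begin{theorem}\label{mainthm}
Assume $(U)$ or $(U')$, \eqref{small}, and $(I)$. There is $\eps_1>0$ such that
for $\eps\le\eps_1$ and every $t_0\ge0$ the solution $(r,u)$ of \eqref{LD} on
$\mathcal I_\eps$ with $r(t_0)=q(t_0)$, $u(t_0)=v(t_0)$ exists for all
$t\ge t_0$. For every $\tau>0$ there is $c(\tau)$, independent of $\eps$ and
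$t_0$, such that for $t_0\le t\le t_0+\tau$
\begin{align}
 |q(t)-r(t)|+|v(t)-u(t)|&\le c(\tau)\bigl[\eps^2+\eps\alpha E(t_0)\bigr],
 \label{T1}\\
 |\dot v(t)-\dot u(t)|&\le c(\tau)\bigl[\eps^2+\eps E(t_0)+\alpha E(t)\bigr],
 \label{T2}\\
 |H(q(t),v(t))-H(r(t),u(t))|&\le c(\tau)\bigl[\eps^2+\eps\beta E(t_0)\bigr].
 \label{T3}
\end{align}
\end{theorem}

Let $t_\eps=\eps t_1\log_2(1/\eps)$, so that $E(t_\eps)=\eps$. The theorem of
Kunze and Spohn, in corrected form, is a special case.

\begin{cor}\label{cor}
{\rm(i)} Let $t_0=\eps t_1$. Then \eqref{KS1} holds for all data. The estimate
\eqref{KS2} holds if $\alpha=0$, and for all data at times $t\ge t_\eps$. The
estimate \eqref{KS3} holds if $\beta=0$.

{\rm(ii)} Let $t_0\ge t_\eps$. Then \eqref{KS1}--\eqref{KS3} hold for all data,
and \eqref{KS1} holds with $\eps^2$ in place of $\eps$. If $t_0\ge2t_\eps$, so
does \eqref{KS2}.
\end{cor}

Whether the trajectories can be compared with precision $\eps^2$ is left open
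in the introduction of \cite{KS}. Part (ii) answers this question. The
restrictions in part (i) cannot be removed.

\begin{theorem}\label{sharp}
In Theorem~\ref{mainthm} let $t_0=\eps T$ with a fixed $T\ge0$, for instance
$T=t_1$. Let $\tau>0$ and take suprema over $[t_0,t_0+\tau]$. Then
\begin{align*}
 \liminf_{\eps\to0}\ \sup|\dot v-\dot u|&>0\qquad\text{if }\alpha\ne0,\\
 \liminf_{\eps\to0}\ \eps^{-1}\sup|H(q,v)-H(r,u)|&>0\qquad\text{if }\beta\ne0.
\end{align*}
\end{theorem}

Section~\ref{force} contains the formula for the self-force, and
Section~\ref{center} treats the motion on $\mathcal I_\eps$.
Lemma~\ref{key} and Theorem~\ref{mainthm} are proved in Section~\ref{compare}.
Theorem~\ref{sharp} is not needed for them and is proved in the appendix.

\section{An exact representation of the self-force}\label{force}

Let $\langle\,\cdot\,\rangle$ denote the mean over unit vectors
$\omega\in\R^3$, and put
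\[
 \kappa=\kappa(v)=\frac1{1-\omega\cdot v},\qquad
 A(v,y)=\kappa^3\,\omega\cdot y .
\]
Since $\omega\cdot v$ is uniformly distributed on $[-|v|,|v|]$, we have
$\langle\kappa\rangle=\Lambda$ and $\langle\kappa^2\rangle=\gamma^2$. Using
$\nabla_v\kappa=\kappa^2\omega$ in \eqref{coeff} and \eqref{H}, we find
\begin{align}
 m_f(v)y&=3m_e\av{\omega A(v,y)},\label{mf}\\
 a(v)y'+b(v,y)&=\frac{\e^2}{4\pi}
 \av{\omega\,[\kappa^4\,\omega\cdot y'+3\kappa^5(\omega\cdot y)^2]}\notag\\
 &=\frac{\e^2}{4\pi}
 \av{\omega\kappa\,(y\cdot\nabla_v+y'\cdot\nabla_y)A(v,y)},\label{ab}\\
 \cE_s(v)&=\gamma-1+\tfrac32m_e\av{(\kappa-1)^2},\qquad
 \nabla\cE_s(v)=m(v)v .\label{Es}
\end{align}
The last identity uses $\kappa-1=\kappa\,\omega\cdot v$ and
$\nabla\gamma=\gamma^3v=m_0v$. In particular, $a$ and $m_f$ are symmetric and
positive definite, and $m\ge m_0\ge1$.

The weight in the self-force is
\[
 w(z)=z\,(\rho*\rho)(z\omega),\qquad z\in\R .
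\]
It does not depend on $\omega$, is smooth and odd, and vanishes for $|z|\ge2R$.
Polar coordinates and the bound $|\rho*\rho|\le|\rho|_{L^2}^2$ give
\begin{equation}\label{moments}
\begin{gathered}
 \int_0^{2R}dz\,w(z)=\int d^3x\,\frac{(\rho*\rho)(x)}{4\pi|x|}=3m_e,\qquad
 \int_0^{2R}dz\,z\,w(z)=\frac{\e^2}{4\pi},\\
 \int_0^{2R}dz\,|w(z)|\le2R^2|\rho|_{L^2}^2 .
\end{gathered}
\end{equation}

Extend the trajectory by $q(t)=q^0+v^0t$ for $t<0$. Then $v$ is continuous and
piecewise $C^1$, and $\dot v(0)$ means the right derivative. For fixed $t$ and
$\omega$ define the retarded time $s=s(z)$, $z\ge0$, by
\begin{equation}\label{z}
 \eps z=t-s-\omega\cdot(q(t)-q(s)).
\end{equation}
Because of \eqref{vbar} it is well defined, and
\begin{equation}\label{s}
 s(0)=t,\qquad \frac{\partial s}{\partial z}=-\eps\kappa(v(s)),\qquad
 t-\eps t_1\le s\le t\quad\text{for }0\le z\le2R .
\end{equation}
For a function $y$ of time let
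\[
 (\cM y)(t)=\int_0^{2R}dz\,w(z)\av{\omega A(v(s),y(s))},\qquad
 y^*(t)=\sup_{t-\eps t_1\le s\le t}|y(s)| .
\]
The trajectory being given, $\cM$ is linear in $y$. By \eqref{moments} and
\eqref{small},
\begin{equation}\label{contr}
 |(\cM y)(t)|\le\theta\,y^*(t).
\end{equation}

\begin{lemma}\label{self}
For $t\ge0$ we have $F=-\cM\dot v$, that is,
\begin{equation}\label{memory}
 m_0(v)\dot v+\cM\dot v=-\nabla V(q).
\end{equation}
\end{lemma}

\begin{proof}
With $G_t(x)=\delta(|x|-t)/4\pi t$, the field is the retarded potential
\[
 \phi(x,t)=-\sqrt\eps\int_{-\infty}^tds\,(G_{t-s}*\rho_\eps)(x-q(s)).
\]
Indeed, by \eqref{vbar} only a bounded range of $s$ contributes for bounded
$(x,t)$, and the right side solves the wave equation in \eqref{system}. It has
the data \eqref{data} because
\[
 \lim_{\lambda\downarrow0}\int_0^\infty ds\,e^{-\lambda s+i(v^0\cdot k)s}\,
 \frac{\sin|k|s}{|k|}=\frac1{k^2-(v^0\cdot k)^2}.
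\]
Inserting $\phi$ into $F$ and integrating by parts in $x$, we get
\[
 F(t)=\eps\int_{-\infty}^tds\,
 \nabla(G_{t-s}*\rho_\eps*\rho_\eps)(q(t)-q(s)).
\]
Next we claim that
\[
 (G_t*\rho_\eps*\rho_\eps)(x)=\eps^{-2}\av{w((t-\omega\cdot x)/\eps)} .
\]
By scaling it suffices to take $\eps=1$. Both sides solve the free wave
equation. Both vanish at $t=0$, since $w$ is odd. Their time derivatives at
$t=0$ agree, since
$\langle w'(\omega\cdot x)\rangle=w(|x|)/|x|=(\rho*\rho)(x)$. This proves the
claim. With $z$ as in \eqref{z}, it follows from \eqref{s} that
\[
 F(t)=-\frac1{\eps^2}\int_{-\infty}^tds\,\av{\omega\,w'(z)}
 =-\frac1\eps\int_0^{2R}dz\,w'(z)\av{\omega\,\kappa(v(s))} .
\]
Now integrate by parts, using $w(0)=w(2R)=0$ and
$\partial_z\kappa(v(s))=-\eps A(v(s),\dot v(s))$.
\end{proof}

\section{Motion on the center manifold}\label{center}

From now on $X=(q,v)$ and $Y=(r,u)$. Since $\cE_s\ge\gamma-1$ and $V$ is
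bounded below, the set $\cK$ and the points $X(t)$, $-t_1\le t\le0$, lie in a
convex set $\cD=Q\times\{|v|\le\bar u\}$ with $\bar u<1$. Here $Q=\R^3$ under
$(U)$, and $Q$ is a closed ball under $(U')$. In both cases $g_0$ is bounded in
$C^2(\cD)$ and $g_1$ in $C^1(\cD)$. Constants, including those in
$\cO(\cdot)$, never depend on $\eps$, $t$, $t_0$, or $\omega$.

\begin{lemma}\label{cm}
Let $\eps$ be small, and let $\dot r=u$, $\dot u=h_\eps(r,u)$ with
$H(Y(t_0))\le c_0$. Then $Y(t)$ exists and lies in $\cK$ for all $t\ge t_0$,
and $\eta=\dot u-g(Y)$ satisfies $|\eta(t)|\le C\eps^2$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(u)$ and $A=A(u,\dot u)$, so that $\dot\kappa=A/\kappa$.
While $Y\in\cK$, equations \eqref{LD}, \eqref{ab}, and \eqref{Es} give
$\frac d{dt}H(Y)=\eps\frac{\e^2}{4\pi}\langle(\kappa-1)\dot A\rangle$. Thus
\[
 \frac d{dt}\Bigl[H(Y)-\eps\frac{\e^2}{4\pi}\av{(\kappa-1)A}\Bigr]
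 =-\eps\frac{\e^2}{4\pi}\av{A^2/\kappa}\le0 .
\]
Since $A$ is bounded by $(I)$, we get $H(Y)\le c_0+C\eps<c_0+1$. So $Y$ never
reaches the boundary of $\cK$, and it exists for all $t\ge t_0$.

By $(I)$, $\eta$ is bounded. From $\dot u=g_0+\cO(\eps+|\eta|)$ we obtain
\[
 \ddot u=\dot\eta+Dg_0+\cO(\eps+|\eta|),\qquad
 b(u,\dot u)=b(u,g_0)+\cO(\eps+|\eta|).
\]
In view of \eqref{g}, equation \eqref{LD} becomes
$\eps a(u)\dot\eta=m(u)\eta+\cO(\eps^2+\eps|\eta|)$. Since $m\ge1$, the
function $N=\eta\cdot a(u)\eta$ satisfies, for small $\eps$,
\[
 \eps\dot N\ge2|\eta|^2-C\eps|\eta|^2-C\eps^2|\eta|\ge c\,(N-C_1\eps^4)
\]
with constants $c,C_1>0$. If $N-C_1\eps^4$ were positive at some time, it would
grow exponentially from then on. But $N$ is bounded. Hence $N\le C_1\eps^4$,
and $a$ is uniformly positive definite on $\cD$.
\end{proof}

\section{Comparison of the true and the effective motion}\label{compare}

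We need an elementary inequality of Halanay type, cf.~\cite{hal}.

\begin{lemma}\label{halanay}
Let $p=c_1+c_2E$ with $c_1,c_2>0$, and let $y$ be locally bounded on
$[-\eps t_1,\infty)$. If $|y|\le p$ for $t<0$ and $|y|\le\frac14y^*+p$ for
$t\ge0$, then $|y|\le2p$.
\end{lemma}

\begin{proof}
We have $p^*\le2p$. Hence the supremum $S$ of $|y|/p$ over any interval
$[-\eps t_1,L]$, which is finite, satisfies $S\le\frac12S+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We define $\zeta=\dot v-g(X)$ also for $-\eps t_1\le t<0$. There $\dot v=0$,
so that
\begin{equation}\label{past}
 \zeta(t)=m(v^0)^{-1}\nabla V(q^0)+\cO(\eps),\qquad -\eps t_1\le t<0 .
\end{equation}

\emph{Proof of \eqref{key1}.} Fix $t\ge0$, and write $\cR$ for any quantity
bounded by $C(\eps^2+\eps\zeta^*(t))$. On $[t-\eps t_1,t]$ we have
\[
 \dot X=(v,g_0(X))+\cO(\eps+\zeta^*(t)).
\]
Hence, for $s$ in this interval, $|X(s)-X(t)|\le C\eps(1+\zeta^*(t))$, and
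\begin{equation}\label{freeze}
 \eps f(X(s))=\eps f(X(t))+\cR\qquad\text{if $f$ is Lipschitz on }\cD .
\end{equation}
Let $B(X)=A(v,g_0(X))$. By \eqref{s}, and by \eqref{freeze} with
$f=\kappa DB$, the retarded time $s=s(z)$, $0\le z\le2R$, satisfies
\[
 \partial_zB(X(s))=-\eps(\kappa DB)(X(s))+\cR=-\eps(\kappa DB)(X(t))+\cR .
\]
We integrate in $z$ and add \eqref{freeze} with $f=A(v,g_1)$. This gives
\[
 A\bigl(v(s),g(X(s))\bigr)
 =A\bigl(v(t),g(X(t))\bigr)-\eps z\,(\kappa DB)(X(t))+\cR .
\]
Multiply by $\omega\,w(z)$, average over $\omega$, and integrate over $z$. By
\eqref{moments}, \eqref{mf}, \eqref{ab}, and \eqref{g}, at time $t$,
\[
 \cM[g(X)]=m_fg-\eps\frac{\e^2}{4\pi}\av{\omega\kappa DB}+\cR
 =m_fg-\eps mg_1+\cR .
\]
Therefore $m_0g+\cM[g(X)]=mg_0+\cR=-\nabla V+\cR$. Subtracting this from
\eqref{memory} leaves
\begin{equation}\label{defect}
 m_0(v)\zeta+\cM\zeta=\cO(\eps^2+\eps\zeta^*).
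\end{equation}
Since $m_0\ge1$, \eqref{contr} yields
\[
 |\zeta|\le(\theta+C\eps)\zeta^*+C\eps^2\le\tfrac14\zeta^*+C\eps^2
\]
for small $\eps$. Lemma~\ref{halanay} and \eqref{past} now give \eqref{key1},
for all $t\ge-\eps t_1$.

\emph{Proof of \eqref{key2}.} This refinement serves only to have $\beta$
rather than $\alpha$ in \eqref{T3}. In $\cM$ we change the variable from $z$ to
$\sigma=(t-s)/\eps$, so that
\[
 (\cM\zeta)(t)=\int_0^{t_1}d\sigma\,
 \av{w(z)\kappa(v(s))^2\,\omega\otimes\omega}\,\zeta(s).
\]
By \eqref{key1}, $\dot v$ is bounded and $\zeta^*\le C(\eps^2+E)$. Thus
$v(s)=v(t)+\cO(\eps)$ and $z=\sigma/\kappa(v(t))+\cO(\eps)$, and \eqref{defect}
becomes
\begin{equation}\label{frozen}
 m_0(v(t))\zeta(t)+\int_0^{t_1}d\sigma\,W(v(t),\sigma)\,\zeta(t-\eps\sigma)
 =\cO(\eps^2+\eps E(t)),
\end{equation}
where $W(v,\sigma)=\langle w(\sigma/\kappa)\kappa^2\,\omega\otimes\omega\rangle$.
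For $|v|\le\bar v$, \eqref{moments} and \eqref{mf} show that
\begin{equation}\label{W}
 \int_0^{t_1}d\sigma\,|W(v,\sigma)|\le\theta,\qquad
 \int_0^{t_1}d\sigma\,W(v,\sigma)=m_f(v).
\end{equation}
By rotational symmetry about $v$, each of $W(v,\sigma)$, $m_0(v)$, $m(v)$ is a
linear combination of the identity and $v\otimes v$. Taking the scalar product
of \eqref{frozen} with $v(t)$, and using $v(s)=v(t)+\cO(\eps)$ again, we
therefore get
\[
 |v\cdot\zeta|\le\theta\,(v\cdot\zeta)^*+C(\eps^2+\eps E),\qquad t\ge0 .
\]
For the same reason \eqref{past} gives $|v\cdot\zeta|\le C(\eps+\beta)$ for
$t<0$. So \eqref{key2} follows from Lemma~\ref{halanay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Global existence is contained in Lemma~\ref{cm}. The two motions satisfy
\[
 \dot X=(v,\,g(X)+\zeta),\qquad \dot Y=(u,\,g(Y)+\eta),\qquad X(t_0)=Y(t_0),
\]
and $g$ is Lipschitz on $\cD$ uniformly in $\eps$. By Gronwall's lemma,
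\[
 |X(t)-Y(t)|\le e^{C\tau}\int_{t_0}^{t_0+\tau}ds\,(|\zeta|+|\eta|).
\]
Since $\int_{t_0}^\infty ds\,E(s)=\eps t_1E(t_0)/\log2$, the estimate
\eqref{T1} follows from \eqref{key1} and Lemma~\ref{cm}. Next,
\begin{equation}\label{acc}
 \dot v-\dot u=\zeta+\cO(|X-Y|+\eps^2),
\end{equation}
which gives \eqref{T2}. Finally, \eqref{Es} and \eqref{g} imply
$\frac d{dt}H(X)=v\cdot m(v)(\eps g_1(X)+\zeta)$, and likewise for $Y$ with
$\eta$ in place of $\zeta$. Hence
\begin{equation}\label{dH}
 \frac d{dt}\bigl[H(X)-H(Y)\bigr]=v\cdot m(v)\zeta+\cO(\eps|X-Y|+\eps^2).
\end{equation}
The error term is at most $c(\tau)\eps^2$ by \eqref{T1}, and
$|v\cdot m(v)\zeta|\le C|v\cdot\zeta|$ because $m(v)v$ is parallel to $v$.
Integrating and using \eqref{key2}, we obtain \eqref{T3}.
\end{proof}

\section{Appendix: Proof of Theorem \ref{sharp}}

We first identify the profile of the initial layer. By \eqref{W} and the
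contraction principle there is a unique bounded function $y$ on $[-t_1,\infty)$
with $y(\xi)=m(v^0)^{-1}\nabla V(q^0)$ for $\xi<0$ and
\begin{equation}\label{layer}
 m_0(v^0)y(\xi)+\int_0^{t_1}d\sigma\,W(v^0,\sigma)\,y(\xi-\sigma)=0,
 \qquad \xi\ge0 .
\end{equation}
It does not depend on $\eps$. Fix $L>0$. For $\xi\le L$ we have
$|v(\eps\xi)-v^0|\le C_L\eps$. Comparing \eqref{past} and \eqref{frozen} with
\eqref{layer}, we see that
$S=\sup_{-t_1\le\xi\le L}|\zeta(\eps\xi)-y(\xi)|$ satisfies
$S\le\theta S+C_L\eps$. So $S=\cO(\eps)$. By \eqref{T1}, \eqref{acc}, and
\eqref{dH}, at the time $t=\eps\xi$ with fixed $\xi>T$,
\begin{equation}\label{profile}
\begin{aligned}
 \dot v-\dot u&=y(\xi)+\cO(\eps),\\
 H(X)-H(Y)&=\eps\int_T^\xi d\xi'\,v^0\cdot m(v^0)y(\xi')+\cO(\eps^2).
\end{aligned}
\end{equation}

Now let $n$ be a unit vector, parallel or orthogonal to $v^0$, with
$n\cdot\nabla V(q^0)\ne0$. We claim that $\psi=n\cdot y$ does not vanish almost
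everywhere on $(T,\infty)$. The vector $n$ is an eigenvector of the symmetric
matrices $m(v^0)$, $m_0(v^0)$, and $W(v^0,\sigma)$. Let $\mu$ and $K(\sigma)$
be the eigenvalues of the last two. Extend $K$ by zero outside $[0,t_1]$, and
$\psi$ by zero to the left of $-t_1$. Then $\psi$ is a nonzero constant on
$[-t_1,0)$, and \eqref{layer} reads
\[
 K*\psi=-\mu\psi\qquad\text{on }[0,\infty).
\]
Moreover $\int K=n\cdot m_f(v^0)n>0$ by \eqref{W}, so $\max\supp K>0$.

Suppose the claim is false. Then $\psi$ has compact support, and
$\ell=\max\supp\psi\ge0$. Titchmarsh's convolution theorem
\cite[Thm.~4.3.3]{hor} states that
\[
 \max\supp(f_1*f_2)=\max\supp f_1+\max\supp f_2
\]
for nonzero $f_1,f_2\in L^1(\R)$ of compact support. It gives
$\max\supp(K*\psi)>\ell$. But $K*\psi=-\mu\psi$ vanishes on $(\ell,\infty)$.
This contradiction proves the claim.

If $\alpha\ne0$, such a vector $n$ exists, and so $y(\xi)\ne0$ for some
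$\xi>T$. If $\beta\ne0$, we may take $n=v^0/|v^0|$. The integrand in
\eqref{profile} is then a positive multiple of $\psi$, so the integral is
nonzero for some $\xi>T$. Since $\eps\xi\in[t_0,t_0+\tau]$ for small $\eps$,
both assertions follow from \eqref{profile}.\qed

\begin{thebibliography}{99}

\bibitem{Chi} C.~Chicone, Inertial and slow manifolds for delay equations with
small delays, \emph{J. Differential Equations} \textbf{190} (2003), 364--406.

\bibitem{CKMR} C.~Chicone, S.~M.~Kopeikin, B.~Mashhoon, and D.~G.~Retzloff,
Delay equations and radiation damping, arXiv:gr-qc/0101122 (2001).

\bibitem{hal} A.~Halanay, \emph{Differential Equations: Stability,
Oscillations, Time Lags}, Academic Press, New York, 1966.

\bibitem{hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, Berlin, 1983.

\bibitem{John} F.~John, \emph{Plane Waves and Spherical Means Applied to
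Partial Differential Equations}, Interscience, New York, 1955.

\bibitem{KKS} A.~Komech, M.~Kunze, and H.~Spohn, Effective dynamics for a
mechanical particle coupled to a wave field, \emph{Comm. Math. Phys.}
\textbf{203} (1999), 1--19.

\bibitem{KSK} A.~Komech, H.~Spohn, and M.~Kunze, Long-time asymptotics for a
classical particle interacting with a scalar wave field, \emph{Comm. Partial
Differential Equations} \textbf{22} (1997), 307--335.

\bibitem{KS} M.~Kunze and H.~Spohn, Radiation reaction and center manifolds,
arXiv:math-ph/9901004 (1999); journal version in \emph{SIAM J. Math. Anal.}
\textbf{32} (2000), 30--53.

\bibitem{KS2} M.~Kunze and H.~Spohn, Adiabatic limit for the Maxwell--Lorentz
equations, \emph{Ann. Henri Poincar\'e} \textbf{1} (2000), 625--653.

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \emph{The Classical Theory of
Fields}, 2nd ed., Pergamon, Oxford, 1962.

\bibitem{saka} K.~Sakamoto, Invariant manifolds in singular perturbation
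problems for ordinary differential equations, \emph{Proc. Roy. Soc. Edinburgh
Sect.~A} \textbf{116} (1990), 45--78.

\bibitem{crit} H.~Spohn, The critical manifold of the Lorentz--Dirac equation,
\emph{Europhys. Lett.} \textbf{50} (2000), 287--292.

\bibitem{book} H.~Spohn, \emph{Dynamics of Charged Particles and Their
Radiation Field}, Cambridge University Press, Cambridge, 2004.

\bibitem{case} H.~Spohn, Radiative damping: a case study, arXiv:1105.4470
(2011).

\end{thebibliography}

\end{document}
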